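\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}
\renewcommand{\thesection}{\Alph{section}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{intro-theorem}{Theorem}
\expandafter\def\csname theintro-theorem\endcsname{\Alph{intro-theorem}}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Hc}{H_{\mathrm{cdh}}}
\newcommand{\DB}{\underline{\Omega}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\coker}{coker}
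\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Negative $K$-Theory and Top-Degree Cdh Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Burke, Popa and Shen on the three lowest $K$-groups of varieties with rational or klt type singularities. It rests on the fact that top-degree rational cdh cohomology, in any weight, is constant along a suitable minimal model program.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The negative $K$-groups of a complex variety $X$ of dimension $n$ vanish when $X$ is smooth, and they always vanish in degrees below $-n$ \cite{CHSW}. Burke, Popa and Shen \cite{BPS} conjecture that, for mild singularities and up to torsion, the lowest of the remaining groups are determined by the weight filtration on singular cohomology. Their main theorem establishes this in degrees $-n$, $-n+1$ and $-n+2$, both for $K$-theory and for homotopy $K$-theory $KH$. The aim of this paper is to give a simpler proof of it. The statement below contains \cite[Theorems D and F]{BPS}.

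\begin{intro-theorem}\label{thm:main}
Let $X$ be a complex projective variety of dimension $n\ge 2$.

\noindent
(i) Let $i=n$ or $n-1$. If $W_{k-i}H^k(X,\Q)=0$ for all $k\le 2n-i$, then $KH_{-i}(X)_\Q=0$. If $X$ has rational singularities, then
$$K_{-i}(X)_\Q=KH_{-i}(X)_\Q=0.$$

\noindent
(ii) If $n\ge 3$ and $X$ is of klt type, then
$$KH_{-n+2}(X)_\Q\simeq \gr_2^W H^n(X,\Q).$$
When the singularities are isolated, this is also $K_{-n+2}(X)_\Q$. It vanishes if $X$ satisfies condition $D_1$, for instance if $X$ has pre-$1$-rational singularities.

\noindent
(iii) Under Bloch's conjecture on $0$-cycles on surfaces, the conclusions of (ii) hold for every threefold with isolated rational singularities.
\end{intro-theorem}

In \cite{BPS} the formula for $KH_{-n+2}$ is proved for isolated singularities only. Our argument has no use for that hypothesis.

\smallskip

\noindent
{\bf Top-degree cdh cohomology.}
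The difficulty in Theorem \ref{thm:main} lies in the vanishing of the cdh-motivic cohomology group $\Hc^{n+2}(X,\Q(2))$, which is \cite[Theorem I]{BPS}. In weight $j$, the highest degree in which cdh cohomology can be nonzero is $n+j$. We replace the vanishing by a comparison in this degree, which holds in every dimension and can therefore be proved by induction.

\begin{intro-theorem}\label{thm:top}
Let $X$ be a quasi-projective variety of klt type of dimension $n\ge1$, and let $f\colon Y\to X$ be a resolution. Then
$$f^*\colon \Hc^{n+j}(X,\Q(j))\longrightarrow \Hc^{n+j}(Y,\Q(j))$$
is an isomorphism for all $j\ge0$. In particular $\Hc^{n+j}(X,\Q(j))=0$ for $j<n$. Moreover, $\Hc^n(X,\ZZ(0))=0$.
\end{intro-theorem}

For varieties of klt type, this settles in all weights the ``borderline'' vanishing predicted after \cite[Conjecture G]{BPS}. It is proved there for $j\le1$, and for $j=2$ when the singularities are isolated.

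\smallskip

\noindent
{\bf Overview.}
To prove Theorem \ref{thm:top} we run a minimal model program (MMP) from $Y$ over $X$, and apply Mayer--Vietoris at each step.

\noindent
(1) A small birational morphism does not change the top-degree group, because its exceptional locus has too small a dimension to contribute. So flips can be ignored.

\noindent
(2) A divisorial contraction changes it by a quotient of the top-degree group of the contracted divisor $D$. This divisor is again of klt type, so by induction it can be replaced by a resolution. If $j<\dim D$, nothing is left to prove.

\noindent
(3) If $j\ge\dim D$, we must extend the class of a general point of $D$ to the ambient variety. The general fiber of the contraction on $D$ is rationally connected and $-D$ is ample on it, so a Koszul complex provides the extension.

\smallskip

\noindent
{\bf Threefolds.}
Part (iii) of Theorem \ref{thm:main} and the integral results of \cite{BPS} on threefolds need an additional argument, given in the last chapter. There we also derive the following statement, which together with Theorem \ref{thm:main} contains \cite[Theorems A and I(i)]{BPS}.

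\begin{intro-theorem}\label{thm:three}
Let $X$ be a projective threefold with rational singularities, and let $f\colon Y\to X$ be a log resolution which is an isomorphism over the smooth locus. Write $S$ and $C$ for the disjoint unions of the surface strata and of the curve strata of the exceptional divisor.

\noindent
(i) We have $K_{-2}(X)\simeq\coker(\Pic S\to\Pic C)$. If $X$ is of klt type, then $K_{-3}(X)=0$.

\noindent
(ii) Suppose that the singularities are isolated. Let $R=\Q$ and assume that $X$ is of klt type or that Bloch's conjecture holds, or else let $R=\ZZ$ and assume that $X$ is a local complete intersection. Then $\Hc^5(X,R(2))=0$,
$$K_{-1}(X)_R\simeq\frac{\ker(\Pic S\to\Pic C)}{\im(\Pic Y\to\Pic S)}\otimes R,$$
and there is an exact sequence
$$0\to\Pic(X)_R\to\Cl(X)_R\to\bigoplus_{x\in X_{\rm sing}}\Cl(\widehat\cO_{X,x})_R\to K_{-1}(X)_R\to0.$$
Furthermore, the following are equivalent: $K_{-1}(X)_\Q=0$; every $H^i(X,\Q)$ is pure; the $\Q$-factoriality defect of $X$ is the sum of the local analytic defects.
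\end{intro-theorem}

\noindent
{\bf Earlier work.}
The proof of weight two vanishing in \cite[\S\S8--9]{BPS} works with the strata of a fixed log resolution. It reduces to three surjectivity statements for their higher Chow groups, and treats $n=3$ and $n\ge4$ separately. The case $n\ge4$ uses the Hodge conjecture for threefolds, the kernels and cokernels of Abel--Jacobi maps, and a decomposition of the diagonal. It also needs an ordering of the non-uniruled strata, obtained by choosing a special boundary and a plt blow-up and following each stratum through flips with the connectedness theorem. None of these steps occurs in the proof of Theorem \ref{thm:top}, which occupies \S\ref{scn:MMP} and \S\ref{scn:top}. The deduction of Theorem \ref{thm:main} from it follows \cite{BPS}, and we rely on the same foundations: \cite{BCHM}, the Atiyah--Hirzebruch spectral sequence, and Shen's $K$-regularity theorem \cite{Shen}.

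The idea of following an invariant of a resolution along an MMP comes from de Fernex, Koll\'ar and Xu \cite{dFKX}. Burke \cite{Burke} has developed it into a rigidity theorem for the extensions to singular varieties of functors invariant under rationally connected fibrations. His theorem gives the weight zero case of Theorem \ref{thm:top}, and applies to the Abel--Jacobi kernel in $CH^2_\Q$. The group $CH^2$ itself is not a functor of this kind. In weight $j=n$, top-degree cdh cohomology was compared with $0$-cycles on a resolution by Krishna \cite{Krishna}.

\section{Preliminaries}

Varieties are irreducible and quasi-projective over $\C$, and resolutions are projective morphisms. A normal variety $X$ is \emph{of klt type} if $(X,\Delta)$ is klt for some $\Q$-divisor $\Delta\ge0$. Such singularities are rational \cite[Theorem 5.22]{KM}, and rational singularities are Du Bois \cite{Kovacs}. We choose hyperresolutions $X_\bullet\to X$ so that $\dim X_p\le\dim X-p$ and one component of $X_0$ is a resolution of $X$; see \cite{GNPP}.

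\subsection{Mixed Hodge theory and rational singularities}

Let $X$ be a projective variety of dimension $n$, with a resolution $f\colon Y\to X$ and Du Bois complexes $\DB^p_X$. By \cite[Chapters 5 and 7]{PS},
\begin{equation}\label{eqn:weights}
\gr_q^WH^{p+q}(X,\Q)\simeq H^p\big(H^q(X_\bullet,\Q)\big),\qquad \gr_F^pH^{p+q}(X,\C)\simeq\mathbb H^q(X,\DB_X^p).
\end{equation}
Condition $D_1$ of \cite{PP} asks that the composition
$$\DB_X^p\to Rf_*\Omega_Y^p\to R\mathcal{H}om(\DB_X^{n-p},\omega_X^\bullet[-n])$$
be an isomorphism for $p\le1$. Normal varieties with pre-$1$-rational singularities satisfy $D_1$ by \cite[Proposition 9.4]{PSV} and \cite{DOR}, and this is all we use about them.

The following bounds are deduced in \cite{BPS} from the Hodge symmetry theorem of \cite{PP}. They also have a direct proof.

\begin{lemma}\label{lem:hodge}
Suppose that $X$ has rational singularities.

\noindent
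(i) We have $W_0H^i(X,\Q)=0$ for $i\ge1$, and $W_1H^i(X,\Q)=0$ for $i\ge2$.

\noindent
(ii) For $i\ge3$, the Hodge structure $\gr_2^WH^i(X,\Q)$ has type $(1,1)$. It is zero if $D_1$ holds.

\noindent
(iii) If $n\ge2$, then $W_2H^{n+1}(X,\Q)=0$.
\end{lemma}

\begin{proof}
The map $f^*$ kills $W_{i-1}H^i(X)$. Hence, if it is injective on $\gr_F^pH^i(X)$, then $W_{i-1}H^i(X)$ has no Hodge component of type $(p,q)$ or $(q,p)$, for any $q$. This applies to $p=0$, since $\gr_F^0H^i(X)=H^i(X,\cO_X)=H^i(Y,\cO_Y)$. Under $D_1$ it applies to $p=1$ as well, since $\DB^1_X\to Rf_*\Omega^1_Y$ then has a left inverse. This proves (i) and (ii).

A general hyperplane section $X'$ has rational singularities, and is transverse to a Whitney stratification of $X$. So there is a Gysin sequence of mixed Hodge structures
$$H^{n-1}(X',\Q)(-1)\to H^{n+1}(X,\Q)\to H^{n+1}(X\smallsetminus X',\Q).$$
The last term vanishes, as $X\smallsetminus X'$ is affine. Thus (iii) follows from (i) applied to $X'$.
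\end{proof}

\subsection{Cdh cohomology and $K$-theory}

The groups $\Hc^i(X,\ZZ(j))$ form a bigraded ring, contravariant in the finite type $\C$-scheme $X$; see \cite{FV}, \cite{MVW}. For a smooth variety $M$ they are the higher Chow groups $CH^j(M,2j-i)$, and so they vanish for $i>2j$ and for $i>j+\dim M$. In weight zero the only nonzero group of $M$ is $\ZZ$, in degree $0$. In weight one there are only $\cO(M)^*$ and $\Pic M$, in degrees $1$ and $2$.

If $h\colon V\to Z$ is proper and is an isomorphism away from a closed subset $B\subset Z$, and $D=h^{-1}(B)$, then in each weight there is a Mayer--Vietoris sequence
\begin{equation}\label{eqn:MV}
\cdots\to \Hc^{i}(Z)\to \Hc^{i}(V)\oplus \Hc^{i}(B)\to \Hc^{i}(D)\to \Hc^{i+1}(Z)\to\cdots.
\end{equation}
A hyperresolution gives a spectral sequence
\begin{equation}\label{eqn:descent}
E_1^{p,q}=\Hc^q(X_p,\ZZ(j))\Longrightarrow \Hc^{p+q}(X,\ZZ(j)),
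\end{equation}
from which we get, for every $X$,
\begin{equation}\label{eqn:dim}
\Hc^i(X,\ZZ(j))=0\quad\text{for}\quad i>j+\dim X.
\end{equation}

We need two more standard facts.

\begin{lemma}\label{lem:standard}
(i) If $M$ is smooth of dimension $d\le j$, the product map
$$CH_0(M)\otimes \Hc^{j-d}(\Spec\C,\ZZ(j-d))\to \Hc^{d+j}(M,\ZZ(j))$$
is surjective.

\noindent
(ii) Let $\mathcal P$ be a perfect complex on a variety $V$, and let $\mu\colon M\to V$ be a morphism with $M$ smooth. Then $\ch_d(L\mu^*\mathcal P)\in CH^d(M)_\Q$ lies in $\mu^*\Hc^{2d}(V,\Q(d))$, for every $d$.
\end{lemma}

\begin{proof}
In (i) the target is $CH^j(M,j-d)$. It is generated by closed points of $M\times\Delta^{j-d}$, and each of these is a product of two points.

In (ii), since $V$ is quasi-projective, $\mathcal P$ is represented by a bounded complex of vector bundles. By additivity we may assume that it is a single bundle. A twist of it by a very ample line bundle is globally generated, so it is pulled back from the product of a Grassmannian and a projective space. We pull back the Chern character from this smooth variety to $V$.
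\end{proof}

The link with $K$-theory is the Atiyah--Hirzebruch spectral sequence \cite{Hae}
\begin{equation}\label{eqn:AH}
E_2^{p,q}=\Hc^{p-q}(X,\ZZ(-q))\Longrightarrow KH_{-p-q}(X).
\end{equation}
It degenerates rationally \cite{KP}. In view of (\ref{eqn:dim}), for $X$ of dimension $n$ this gives
\begin{equation}\label{eqn:KH}
KH_{-i}(X)_\Q\simeq\bigoplus_{j=0}^{n-i}\Hc^{i+2j}(X,\Q(j)).
\end{equation}

\begin{theorem}[{\cite[Theorem C]{Shen}, with \cite[Corollary IV.12.3.2]{Kbook}}]\label{thm:shen}
Let $X$ be a variety of dimension $n\ge2$ with Du Bois singularities. Then $K_{-i}(X)\simeq KH_{-i}(X)$ for $i\ge n-1$. If $n\ge3$ and the singularities are isolated, the same is true for $i=n-2$.
\end{theorem}

\subsection{A relative MMP}\label{scn:MMP}

A proper birational morphism of normal varieties is \emph{small} if its exceptional locus has codimension at least two. The next lemma is a routine application of the MMP; compare the proof of \cite[Lemma 1]{Xu}.

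\begin{lemma}\label{lem:MMP}
Let $f\colon Y\to X$ be a log resolution of a klt pair $(X,\Delta)$. There is a sequence of flips and divisorial contractions over $X$
$$Y=Y_0\dashrightarrow Y_1\dashrightarrow\cdots\dashrightarrow Y_r$$
such that $Y_r\to X$ is small, and such that every divisorial contraction $h$ in it has the following property:
\begin{itemize}
\item[$(*)$] The exceptional locus of $h$ is a normal $\Q$-Cartier prime divisor $D$, and there is a klt pair $(D,\Theta)$ such that both $-D$ and $-(K_D+\Theta)$ are $h$-ample.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E$ be the reduced exceptional divisor and $\Gamma=f_*^{-1}\Delta+E$. Since $(X,\Delta)$ is klt,
$$K_Y+\Gamma=f^*(K_X+\Delta)+A$$
with $A$ effective and $\operatorname{Supp}A=E$. For small rational $\epsilon>0$ the pair $(Y,\Gamma-\epsilon A)$ is klt. As $f$ is birational, an MMP with scaling for this pair over $X$ exists and ends with a minimal model $Y_r$ \cite[Corollary 1.4.2]{BCHM}. We use a subscript $i$ for pushforwards to $Y_i$.

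Over $X$ we have $K_Y+\Gamma\equiv A$ and $K_Y+\Gamma-\epsilon A\equiv(1-\epsilon)A$. This has two consequences. First, $A_r$ is effective, exceptional and nef over $X$, hence zero by the negativity lemma \cite[Lemma 3.39]{KM}. So $Y_r\to X$ is small. Second, our sequence is also a $(K_Y+\Gamma)$-MMP, so every $(Y_i,\Gamma_i)$ is $\Q$-factorial and dlt \cite[Corollary 3.44]{KM}.

Let $h\colon Y_i\to Y_{i+1}$ be divisorial. Its exceptional locus is a prime divisor $D$, which is exceptional over $X$ and hence a component of $E_i=\lfloor\Gamma_i\rfloor$. The relative Picard number is one, so $-D$ is $h$-ample by the negativity lemma. Put $\Gamma'=\Gamma_i-\delta(E_i-D)$, with $\delta>0$ rational and so small that $-(K_{Y_i}+\Gamma')$ is still $h$-ample. The pair $(Y_i,\Gamma')$ is dlt and $\lfloor\Gamma'\rfloor=D$ is irreducible. Therefore it is plt and $D$ is normal \cite[Proposition 5.51]{KM}. Adjunction \cite[\S4.1]{Kollar} now gives $(K_{Y_i}+\Gamma')|_D\sim_\Q K_D+\Theta$ with $(D,\Theta)$ klt.
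\end{proof}

We also use that log Fano varieties are rationally connected \cite{Zhang}, \cite{HM}: if $(T,\Theta)$ is a projective klt pair with $-(K_T+\Theta)$ ample, then any resolution of $T$ is rationally connected. In particular, any two points of the resolution are rationally equivalent.

\section{Results on cdh cohomology}

\subsection{Weights zero and one}

We recall the computation of \cite[\S\S6--7]{BPS} with rational coefficients. For a rational Hodge structure of weight two, $\Hdg$ denotes its space of rational classes of type $(1,1)$.

\begin{proposition}\label{prop:low}
Let $X$ be projective. Then $\Hc^i(X,\Q(0))\simeq W_0H^i(X,\Q)$. If $W_1H^{i-1}(X,\Q)=0$, there is an injection
$$\Hc^i(X,\Q(1))\hookrightarrow\Hdg\gr_2^WH^i(X,\Q),$$
which is bijective if also $W_1H^i(X,\Q)=0$.
\end{proposition}

\begin{proof}
We compare (\ref{eqn:descent}) with (\ref{eqn:weights}). In weight zero the only row of (\ref{eqn:descent}) is $H^0(X_\bullet,\ZZ)$, which gives the first claim. In weight one the rows are $H^0(X_\bullet,\ZZ)\otimes\C^*$ and $\Pic X_\bullet$. Writing $H^i=H^i(X,\Q)$, we get an exact sequence
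$$W_0H^{i-1}\otimes\C^*\to \Hc^i(X,\Q(1))\to H^{i-2}(\Pic X_\bullet)_\Q\to W_0H^i\otimes\C^*.$$
Next, $\Pic^0X_p=H^1(X_p,\ZZ)\otimes\RR/\ZZ$ and ${\rm NS}(X_p)_\Q=\Hdg H^2(X_p,\Q)$. The functor $\Hdg$ is exact on polarizable Hodge structures, so we get a second exact sequence
$$\gr_1^WH^{i-1}\otimes\RR/\ZZ\to H^{i-2}(\Pic X_\bullet)_\Q\to\Hdg\gr_2^WH^i\to\gr_1^WH^i\otimes\RR/\ZZ.$$
The two sequences give the remaining claims.
\end{proof}

\subsection{The top degree in arbitrary weight}\label{scn:top}

This section contains the proof of Theorem \ref{thm:top}. We begin with the effect of a single birational morphism.

\begin{lemma}\label{lem:birational}
Let $h\colon V\to Z$ be a proper birational morphism of normal varieties of dimension $n$, with exceptional locus $D$. For every $j\ge0$ there is an exact sequence
$$\Hc^{n-1+j}(V,\ZZ(j))\to \Hc^{n-1+j}(D,\ZZ(j))\to \Hc^{n+j}(Z,\ZZ(j))\xrightarrow{h^*}\Hc^{n+j}(V,\ZZ(j))\to0.$$
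If $h$ is small, then $h^*$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $B=h(D)$. By Zariski's main theorem, $D=h^{-1}(B)$ and $\dim B\le n-2$. By (\ref{eqn:dim}), the weight $j$ cohomology of $B$ vanishes in degrees $\ge n-1+j$, and that of $D$ in degrees $\ge n+j$. So the sequence is part of (\ref{eqn:MV}). If $h$ is small, then (\ref{eqn:dim}) also kills its second term.
\end{proof}

For a divisorial contraction, the following lemma controls the first map of this sequence. The class used in the proof is a version of the localized top Chern class of \cite[\S14.1]{Fulton}.

\begin{lemma}\label{lem:points}
Let $h\colon V\to Z$ be a projective birational morphism of normal varieties satisfying $(*)$, and let $d=\dim D$. Let $\widetilde D$ be a resolution of $D$, and $\mu\colon\widetilde D\to V$ the induced map. Then
$$\mu^*\colon \Hc^{d+j}(V,\Q(j))\to \Hc^{d+j}(\widetilde D,\Q(j))$$
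is surjective for all $j\ge0$.
\end{lemma}

\begin{proof}
For $j<d$ the target is zero. By Lemma \ref{lem:standard}(i), the case $j>d$ follows from the case $j=d$, in which the target is $CH_0(\widetilde D)_\Q$. This group is generated by the points of any dense open subset. So it suffices to show that the image of $\mu^*$ contains the points of a general fiber $F$ of $\widetilde D\to B:=h(D)$.

Let $F$ be the fiber over $z\in B$, and put $b=\dim B$ and $e=d-b\ge1$. Since $z$ is general, $B$ is smooth at $z$ and $\widetilde D\to B$ is smooth along $F$. Moreover $F$ is connected by Zariski's main theorem, and it resolves the fiber $D_z$, on which $\Theta$ induces a klt log Fano pair. Hence all points of $F$ are rationally equivalent. It is therefore enough to find in the image of $\mu^*$ one $0$-cycle of nonzero degree supported on $F$.

Choose $m>0$ with $mD$ Cartier. Choose hyperplane sections $H_1,\dots,H_b$ of $Z$ such that $z$ is an isolated reduced point of $B\cap H_1\cap\dots\cap H_b$. Let $s$ be the tautological section of the rank $d$ bundle
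$$\cO_V(mD)^{\oplus e}\oplus\bigoplus_{k=1}^b h^*\cO_Z(H_k).$$
Its zero set is $h^{-1}(B\cap H_1\cap\dots\cap H_b)$, in which $h^{-1}(z)$ is open and closed. The Koszul complex of $s$ is exact off the zero set. In the derived category it is thus the direct sum of a perfect complex $\mathcal P$ supported on $h^{-1}(z)$ and a complex supported away from $h^{-1}(z)$.

On $\widetilde D$, the first $e$ components of $s$ vanish identically, while near $F$ the last $b$ form a regular sequence defining $F$. With $L=\mu^*\cO_V(-mD)$, it follows that
$$[L\mu^*\mathcal P]=(1-[L])^e\cdot[\cO_F]\in K_0(\widetilde D),\qquad\text{and so}\qquad \ch_d(L\mu^*\mathcal P)=(-1)^e\,c_1(L)^e\cap[F].$$
(On the left sides, $L\mu^*$ is the derived pullback.) This class lies in the image of $\mu^*$ by Lemma \ref{lem:standard}(ii). It is given by a $0$-cycle of nonzero degree on $F$, because $L|_F$ is the pullback of an ample bundle under the birational morphism $F\to D_z$.
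\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
We fix $j$ and use induction on $n$. If $n=1$, then $X$ is smooth and there is nothing to prove. Let $n\ge2$. By Lemma \ref{lem:birational}, $f^*$ is surjective. To prove injectivity we may replace $Y$ by a higher model, and so assume that $f$ is a log resolution of a klt pair $(X,\Delta)$.

Consider the MMP of Lemma \ref{lem:MMP}. All of its morphisms are defined over $X$, so it suffices to show that each of them, and also $Y_r\to X$, induces an isomorphism on $\Hc^{n+j}(-,\Q(j))$. The morphism $Y_r\to X$ and the two morphisms making up a flip are small, and Lemma \ref{lem:birational} applies to them.

Let $h\colon V\to Z$ be one of the divisorial contractions. Its exceptional divisor $D$ is of klt type and has dimension $n-1$. In the composition
$$\Hc^{n-1+j}(V,\Q(j))\to \Hc^{n-1+j}(D,\Q(j))\to \Hc^{n-1+j}(\widetilde D,\Q(j)),$$
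the second map is therefore an isomorphism by induction. The composition is surjective by Lemma \ref{lem:points}. Hence the first map is surjective, and $h^*$ is an isomorphism by Lemma \ref{lem:birational}.

This proves the comparison. The vanishing for $j<n$ follows, as $Y$ is smooth and $n+j>2j$. For $j=0$ the same induction works over $\ZZ$, since it gives $\Hc^{n-1}(D,\ZZ(0))=0$ at each divisorial step.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} needs only $j=2$. In this weight Lemma \ref{lem:points} is vacuous unless $D$ is a curve or a surface. So rational connectedness is used only for $\mathbb P^1$ and for log del Pezzo surfaces, and for $n\ge4$ the inductive step consists of Lemmas \ref{lem:MMP} and \ref{lem:birational} alone.
\end{remark}

\section{Results on $KH$ and $K$-groups}

\subsection{The cases $i=n$ and $i=n-1$}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
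By (\ref{eqn:KH}) and Proposition \ref{prop:low},
$$KH_{-n}(X)_\Q\simeq W_0H^n(X,\Q),\qquad KH_{-n+1}(X)_\Q\simeq W_0H^{n-1}(X,\Q)\oplus \Hc^{n+1}(X,\Q(1)),$$
and the last summand vanishes when $W_1H^n(X,\Q)=W_2H^{n+1}(X,\Q)=0$. This proves the first assertion. For rational singularities, all of these weight spaces vanish by Lemma \ref{lem:hodge}, and Theorem \ref{thm:shen} identifies the two $KH$-groups with $K$-groups.
\end{proof}

\subsection{The case $i=n-2$}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and (iii)]
In both cases $X$ has rational singularities and $n\ge3$. Lemma \ref{lem:hodge} and Proposition \ref{prop:low} give $\Hc^{n-2}(X,\Q(0))=0$ and $\Hc^n(X,\Q(1))\simeq\gr_2^WH^n(X,\Q)$. So (\ref{eqn:KH}) reads
$$KH_{-n+2}(X)_\Q\simeq\gr_2^WH^n(X,\Q)\oplus \Hc^{n+2}(X,\Q(2)).$$
The second summand vanishes by Theorem \ref{thm:top} in case (ii), and by Proposition \ref{prop:three} below in case (iii). The assertion about $K_{-n+2}$ follows from Theorem \ref{thm:shen}, and the one about $D_1$ from Lemma \ref{lem:hodge}(ii).
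\end{proof}

\section{Threefolds}

It remains to treat the conditional and the integral statements in dimension three. We keep the notation of Theorem \ref{thm:three}. Let $E=\bigcup S_i$ be the exceptional divisor, $P$ its set of triple points, $\cD$ its dual complex, and $a\colon S\to Y$ the natural map. Then $S$, $C$ and $P$ are the terms of a hyperresolution of $E$.

\subsection{Integral cdh cohomology}

Part (iii) of the next lemma is proved as in \cite[\S8]{BPS}.

\begin{lemma}\label{lem:integral}
(i) We have $\Hc^1(X,\ZZ(0))=\Hc^2(X,\ZZ(0))=0$, and $\Hc^3(X,\ZZ(0))\simeq H^2(\cD,\ZZ)$ is finite.

\noindent
(ii) The group $\Hc^4(X,\ZZ(1))$ is torsion and isomorphic to $Q:=\coker(\Pic S\to\Pic C)$.

\noindent
(iii) We have $\Hc^5(X,\ZZ(2))\simeq\coker\big(a^*\colon CH^2(Y)\to CH_0(S)\big)$.
\end{lemma}

\begin{proof}
The cdh groups in (i) and (ii) are torsion by Lemma \ref{lem:hodge} and Proposition \ref{prop:low}. Those in (i) are computed by the complex $H^0(X_\bullet,\ZZ)$ of free abelian groups of finite rank, so they are finite. For a prime $\ell$, the first cohomology of $H^0(X_\bullet,\ZZ/\ell)$ is the kernel of the map $H^1(X,\ZZ/\ell)\to H^1(X_0,\ZZ/\ell)$ on singular cohomology. This kernel is zero, since a connected \'etale cover of a normal variety stays connected on a resolution. Hence every $\ell$ acts surjectively on $\Hc^1(X,\ZZ(0))$ and injectively on $\Hc^2(X,\ZZ(0))$, and both groups vanish.

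For $j\le2$, Lemma \ref{lem:birational} gives
$$\Hc^{3+j}(X,\ZZ(j))\simeq\coker\big(\Hc^{2+j}(Y,\ZZ(j))\to \Hc^{2+j}(E,\ZZ(j))\big),$$
and the group of $Y$ is zero for $j\le1$. We compute the group of $E$ from (\ref{eqn:descent}), using that the tensor product of a torsion group and a divisible group is zero. For $j=0$ it is $H^2(\cD,\ZZ)$. For $j=1$ we have $E_2^{2,1}=H^2(\cD,\ZZ)\otimes\C^*=0$, and what remains is $E_2^{1,2}=Q$. For $j=2$, Lemma \ref{lem:standard}(i) shows that $E_2^{2,2}$ is a quotient of $H^2(\cD,\ZZ)\otimes K_2(\C)=0$, and that $E_2^{1,3}$ is a quotient of $Q\otimes\C^*=0$. What remains is $E_2^{0,4}=CH_0(S)$.
\end{proof}

\subsection{Weight two}

From now on the singularities are isolated. For $k\ge1$ the map $H^k(E,\C)\to H^k(E,\cO_E)=\gr^0_FH^k(E,\C)$ is surjective, and it factors through the stalks of $R^kf_*\cO_Y^{\rm an}=0$. Therefore
\begin{equation}\label{eqn:OE}
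H^1(E,\cO_E)=H^2(E,\cO_E)=0.
\end{equation}
In particular $H^2(E,\Q)$ is pure of type $(1,1)$, and $p_g(S_i)=0$ for all $i$. Bloch's conjecture says that on a smooth projective surface with $p_g=0$, the Albanese map is an isomorphism on $0$-cycles of degree zero. It is elementary for birationally ruled surfaces.

The use of $a^*a_*$ and of the links in the next proof is taken from \cite[\S9]{BPS}. The bijectivity of $a^*a_*$ is proved there by Hodge theory; see also \cite[\S2.3]{dCM}. We get it from a single identity, modeled on Mumford's proof of negative definiteness for surfaces \cite{Mumford}.

\begin{proposition}\label{prop:three}
If Bloch's conjecture holds, then $\Hc^5(X,\ZZ(2))$ is finite. If $X$ is a local complete intersection, then $\Hc^5(X,\ZZ(2))=0$ unconditionally.
\end{proposition}

\begin{proof}
The statement does not involve $f$, so we may take $f$ to be a composition of blow-ups with centers over $X_{\rm sing}$. Then there is a divisor $G=\sum m_iS_i$, with all $m_i>0$, such that $-G$ is ample on every $S_i$. If $X$ is a local complete intersection, it is Gorenstein and hence canonical \cite[Corollary 5.24]{KM}. Each $S_i$ is then contracted at some step of Lemma \ref{lem:MMP}, and is birationally ruled by $(*)$. So in both cases the $S_i$ satisfy Bloch's conjecture.

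Take holomorphic $1$-forms $\alpha_i$ on the $S_i$, and set $\beta=(m_i\alpha_i)_i\in H^{1,0}(S)$. Write $|\alpha|^2=\sqrt{-1}\,\alpha\wedge\overline\alpha$. The diagonal entries of $a^*a_*$ are the products with $c_1(S_i)$, and the other entries are given by restriction to $S_i\cap S_k$ followed by pushforward. Substituting $m_iS_i=G-\sum_{k\ne i}m_kS_k$, we find
$$\sqrt{-1}\int_Sa^*a_*\beta\wedge\overline\beta=\sum_im_i\int_{S_i}c_1(G)\wedge|\alpha_i|^2-\sum_{i<k}m_im_k\int_{S_i\cap S_k}|\alpha_i-\alpha_k|^2.$$
This is negative unless $\beta=0$. Hence $a^*a_*\colon H^1(S,\Q)\to H^3(S,\Q)$ is injective, and so bijective. It follows that $a^*a_*\colon\Pic^0S\to\prod_i\Alb S_i$ is an isogeny. Thus the image of $a^*$ contains all $0$-cycles that have degree zero on each $S_i$, and Lemma \ref{lem:integral}(iii) becomes
\begin{equation}\label{eqn:degrees}
\Hc^5(X,\ZZ(2))\simeq\coker\Big(CH_1(Y)\to H^4(E,\ZZ)=\bigoplus_i\ZZ,\quad\gamma\mapsto(\gamma\cdot S_i)_i\Big).
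\end{equation}
By the negativity lemma no nonzero combination of the $S_i$ is numerically trivial, so this cokernel is finite.

Now let $X$ be a local complete intersection, and let $N$ be a compact regular neighborhood of $E$ in $Y$. Its boundary is the union of the links of the singular points, which are simply connected \cite[Korollar 1.3]{Hamm}. So the intersection map
$$H_2(E,\ZZ)=H_2(N,\ZZ)\to H_2(N,\partial N;\ZZ)\simeq H^4(E,\ZZ)$$
is surjective. By (\ref{eqn:degrees}) it remains to see that $H_2(E,\ZZ)$ is generated by algebraic curves. This is \cite[Lemma 3.1]{Totaro}, and here is a proof. The homology spectral sequence of $E$ shows that the cokernel of $H_2(S,\ZZ)\to H_2(E,\ZZ)$ is an extension of a subgroup of $H_0(P,\ZZ)$ by a subgroup of $H_1(C,\ZZ)$, so it is torsion-free. It is also torsion, because $H^2(E,\Q)$ is pure. Hence it is zero. Finally $H_2(S,\ZZ)$ is generated by curves, by the Lefschetz $(1,1)$-theorem and $p_g(S_i)=0$.
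\end{proof}

\subsection{$K$-groups and class groups}

\begin{proof}[Proof of Theorem \ref{thm:three}]
By Theorem \ref{thm:shen} we may replace $K$ by $KH$ throughout. In (\ref{eqn:AH}) the differentials leaving $\Hc^0(X,\ZZ(0))=\ZZ$ vanish, by comparison with $\Spec\C$. Lemma \ref{lem:integral}(i) and (\ref{eqn:dim}) then give
$$KH_{-3}(X)\simeq \Hc^3(X,\ZZ(0)),\qquad KH_{-2}(X)\simeq \Hc^4(X,\ZZ(1)),$$
and an exact sequence
$$\Hc^5(X,\ZZ(2))\to KH_{-1}(X)\to \Hc^3(X,\ZZ(1))\to0.$$
None of this requires isolated singularities, so (i) follows from Lemma \ref{lem:integral}(ii) and Theorem \ref{thm:top}.

In (ii) we have $\Hc^5(X,R(2))=0$, by Theorem \ref{thm:top} or Proposition \ref{prop:three}. Together with (\ref{eqn:MV}), this yields
$$K_{-1}(X)_R\simeq \Hc^3(X,R(1))\simeq\coker\big(\Pic Y\to \Hc^2(E,\ZZ(1))\big)_R.$$
Both $\Pi=\Hc^2(E,\ZZ(1))$ and $\Pi=\Pic E$ fit in an exact sequence
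$$0\to H^1(\cD,\C^*)\to\Pi\to\ker(\Pic S\to\Pic C)\to H^2(\cD,\C^*).$$
For the first group this comes from (\ref{eqn:descent}), and for the second from the resolution $\cO_S^*\to\cO_C^*\to\cO_P^*$ of $\cO_E^*$. By (\ref{eqn:MV}) we have $H^p(\cD,\ZZ)\simeq \Hc^{p+1}(X,\ZZ(0))$ for $p\ge1$. These groups are finite by Lemma \ref{lem:integral}(i). When $R=\ZZ$ they are zero, since $X$ is then klt and Theorem \ref{thm:top} applies. So the outer terms vanish after tensoring with $R$. This proves the formula for $K_{-1}(X)_R$, and shows that
\begin{equation}\label{eqn:PicE}
K_{-1}(X)_R\simeq\coker(\Pic Y\to\Pic E)_R.
\end{equation}

Next we recall the standard description of the local class groups; cf.\ \cite{Flenner}. Let $\widehat Y$ be the base change of $Y$ to $\coprod_{x\in X_{\rm sing}}\Spec\widehat\cO_{X,x}$. It is regular, so
$$\bigoplus_x\Cl(\widehat\cO_{X,x})=\Pic\widehat Y/\langle S_i\rangle,\qquad\text{just as}\qquad\Cl(X)=\Pic Y/\langle S_i\rangle.$$
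Grothendieck's existence theorem gives $\Pic\widehat Y=\varprojlim\Pic(mE)$. For $k=1,2$ the finite-dimensional spaces $H^k(mE,\cO_{mE})$ have inverse limit zero by the theorem on formal functions, so they form a pro-zero system. The exponential sequences of the $mE$, together with (\ref{eqn:OE}), therefore give
$$\Pic\widehat Y\simeq H^2(E,\ZZ)\simeq\Pic E.$$
By (\ref{eqn:PicE}), the cokernel of $\Cl(X)_R\to\bigoplus_x\Cl(\widehat\cO_{X,x})_R$ is thus $K_{-1}(X)_R$. Its kernel is $\Pic(X)_R$, because being Cartier can be checked on completions. This is the required exact sequence.

The exponential sequence on small neighborhoods of $E$ shows in the same way that $\bigoplus_x\Cl(\cO^{\rm an}_{X,x})\simeq H^2(E,\ZZ)/\langle S_i\rangle$. The global and the local analytic $\Q$-factoriality defects are the ranks of $\Cl(X)/\Pic(X)$ and of the $\Cl(\cO^{\rm an}_{X,x})$. So $\dim K_{-1}(X)_\Q$ is the sum of the local defects minus the global one.

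Lastly, $H^i(X,\Q)$ is pure for $i\le2$ by Lemma \ref{lem:hodge}, and for $i\ge4$ because the singularities are isolated \cite[Theorem 6.33]{PS}. By Lemma \ref{lem:hodge} and Theorem \ref{thm:main} we have $W_2H^3(X,\Q)\simeq K_{-1}(X)_\Q$. This gives the last equivalence.
\end{proof}

\end{document}
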